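# A short proof of the high-rank theorem for contact Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Occhetta, Romano, Solá Conde and Wiśniewski proved that a contact Fano manifold of dimension $2n+1$ is an adjoint variety if its automorphism group is reductive of rank at least $\max(2,(n-3)/2)$. We give a short proof. Its main step is an elementary extension lemma for $\mathbb C^*$-actions. Applied to the coroot of a long root, the lemma produces enough vector fields to make the manifold homogeneous.

## 1. Introduction

We work over $\mathbb C$. A *contact Fano manifold* is a connected projective manifold $X$ of dimension $2n+1$ with a corank one subbundle $F\subset T_X$ such that $L=T_X/F$ is ample and the Lie bracket induces a nondegenerate pairing $\Lambda^2F\to L$. Then $-K_X=(n+1)L$.

Let $G$ be the identity component of the group of automorphisms preserving $F$, and let $\mathfrak g$ be its Lie algebra. The *adjoint variety* of a simple Lie algebra $\mathfrak s$ is the closed adjoint orbit $X_{\mathfrak s}\subset\mathbb P(\mathfrak s)$.

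**Theorem.** *Let $X$ be a contact Fano manifold of dimension $2n+1$ with $\operatorname{Pic}X=\mathbb ZL$. Suppose that $G$ is reductive of rank $r\ge\max(1,(n-3)/2)$. Then $G$ is simple, of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $F_4$ or $G_2$, and $(X,L)\cong(X_{\mathfrak g},\mathcal O(1))$.*

This is [ORSW, Theorem 6.1], except that we also allow $r=1$. As in that paper, it splits into two statements.

Fix a maximal torus $H\subset G$. For $x\in X^H$, let $\mu(x)$ be the character of $H$ on $L_x$, and let $\Delta$ be the convex hull of these characters. A connected component $Y$ of $X^H$ is *extremal* if $\mu(Y)$ is a vertex of $\Delta$. In both propositions we assume that $\operatorname{Pic}X=\mathbb ZL$ and that $G$ is reductive of rank $r\ge1$.

**Proposition A.** *If all extremal components are points, then $\mathfrak g$ is simple and $(X,L)\cong(X_{\mathfrak g},\mathcal O(1))$.*

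**Proposition B.** *If $r\ge(n-3)/2$, then all extremal components are points.*

### Previous proofs

Fang [Fa] proved homogeneity for twistor spaces with $r\ge n/2+3$. The algebraic torus method is due to Buczyński, Wiśniewski and Weber [BWW], and was developed by Romano and Wiśniewski [RW]. Two routes to the theorem are known.

1. **The original proof** [ORSW]. Its technical core is Proposition A for $r\ge2$ [ORSW, Theorem 5.1]. The authors determine the fixed components and normal weights of a rank two subtorus, match them with those of the adjoint varieties type by type, and apply equivariant localization. This rests on classification results for $\mathbb C^*$-actions of bandwidth two and three [RW, ORSW2], and on the previously known cases of small dimension.

2. **The full classification.** In 2026, OpenAI [OAI] proved that every contact Fano manifold is an adjoint variety. Hu, Liu and Wan independently proved the LeBrun–Salamon conjecture [HLW1], and then extended their method to all contact Fano manifolds [HLW2]. Fu [Fu] gave a simplified account. The simplified proofs start from the structure theory of contact lines, due to Kebekus, Buczyński and others. They smooth a pair of lines to a conic transverse to $F$, extend a two-point tensor over the boundary of a compactified family of conics, and descend it to $X$ by Hwang's method.

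### What is new

The contribution of this paper is a direct proof of Proposition A.

Consider a $\mathbb C^*$-action on a projective manifold whose Picard group is generated by an ample bundle $L$. It was known that sections of $L$ of the top weight extend from the open Białynicki-Birula cell [BWW, Lemma 3.6]. We show that sections of the *next* weight extend too (Lemma 2). For the coroot of a long root, the cell is an affine space with weights $1,\dots,1,2$. Its $2n$ coordinates of weight one then give $2n$ global vector fields, and homogeneity follows.

This argument replaces Sections 3 and 5 of [ORSW] and the classification results behind them. It is uniform in the dimension and in the type of $G$. It needs no localization formula, and none of the geometry of lines and conics used in the second route. It does not reprove the full classification.

For Proposition B we follow the dimension count of [ORSW, §6], and include proofs of the two facts that it needs. No lemma of [ORSW], [ORSW2], [BWW] or [RW] is assumed.

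### Standard facts

Groups act on sections by $(gs)(x)=g\,s(g^{-1}x)$, so evaluation at a fixed point is equivariant.

**(F1) Contact vector fields** [Be, Proposition 1.1]. The projection $T_X\to L$ induces a $G$-equivariant isomorphism $\mathfrak g\cong H^0(X,L)$.

**(F2) The open cell** [BB, §4]. Let $\mathbb C^*$ act nontrivially on a connected projective manifold $V$. The fixed locus is smooth, and its tangent spaces are the weight zero parts of those of $V$. Exactly one fixed component $Z$, the *source*, has no negative tangent weights. Its *cell*
$$U=\{x\in V:\lim_{t\to0}tx\in Z\}$$
is open and dense. Zariski locally on $Z$, the limit map $p:U\to Z$ is equivariantly the projection from a product with a vector space having positive weights. The *sink* is the source of the inverse action. It is different from $Z$.

**(F3) The grading by a long root.** Let $G$ be reductive and let $\alpha$ be a long root of a simple ideal $\mathfrak s\subset\mathfrak g$. The coroot $\alpha^\vee:\mathbb C^*\to H$ gives a grading $\mathfrak g=\bigoplus_{k=-2}^2\mathfrak g_k$, in which $\mathfrak g_{\pm2}$ are the root spaces of $\pm\alpha$. The stabilizer of $[\mathfrak g_{-2}]\in\mathbb P(\mathfrak g)$ is the connected parabolic subgroup $P$ with Lie algebra $\mathfrak g_{\le0}$. The orbit of this point is $X_{\mathfrak s}\cong G/P$, of dimension $\dim\mathfrak g_1+1$.

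The textbook results needed only for Lemma 6 are stated just before it.

## 2. Extending sections from the open cell

Let $V,Z,U,p$ be as in (F2), and let $L$ be an ample linearized line bundle on $V$. Write $w(x)$ for the weight of $L_x$ at a fixed point $x$, and let $a$ be the value of $w$ on $Z$.

Since $p$ is a bundle of affine spaces, $p^*:\operatorname{Pic}Z\to\operatorname{Pic}U$ is surjective [Ful, Proposition 1.9]. It is therefore an isomorphism, with inverse given by restriction to $Z$. In particular,
$$L|_U\cong p^*(L|_Z).\tag{1}$$
This isomorphism is equivariant, because the two linearizations differ by a character and agree over $Z$.

**Lemma 1.**

(i) *Let $s\in H^0(V,L^m)$ have weight $k$. Suppose that $s(x)\ne0$, and put $x_0=\lim_{t\to0}tx$. Then $k\le m\,w(x_0)$, with equality if and only if $s(x_0)\neq0$.*

(ii) *Every fixed point $x\notin Z$ satisfies $w(x)\le a-1$.*

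*Proof.* (i) Pull back along the extended orbit map $\mathbb A^1\to V$, $u\mapsto ux$. The pullback of $L^m$ has a nowhere vanishing section $e$, unique up to a scalar, and $e$ has weight $m\,w(x_0)$. The function $u$ has weight $-1$. Hence $s$ pulls back to a nonzero multiple of $u^je$, where $j=m\,w(x_0)-k\ge0$.

(ii) For large $m$, some section of $L^m$ vanishes on $Z$ but not at $x$. We may take it to be a weight vector, necessarily of weight $m\,w(x)$. Part (i), applied at a general point of $U$, gives $m\,w(x)<ma$. ∎

**Lemma 2 (extension).** *Suppose that $\operatorname{Pic}V=\mathbb ZL$. Then every section of $L|_U$ of weight $k\ge a-1$ extends to $V$. Consequently:*

(a) *The restriction $H^0(V,L)\to H^0(Z,L)$ is surjective.*

(b) *If $Z$ is a point $z$, then $\dim H^0(V,L)_{a-1}\ge\dim(T_zV)_1$, where subscripts denote weight spaces.*

*Proof.* View the section $s$ as a rational section on $V$, and suppose that its divisor of poles $D$ is nonzero. Then $D$ is the zero divisor of some $f\in H^0(V,L^m)$ with $m\ge1$. Since $D$ is invariant and disjoint from $Z$, the section $f$ is a weight vector of weight $ma$.

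Thus $fs$ is a regular section of $L^{m+1}$ of weight $ma+k$. It is nonzero at a general point $x$ of $D$. The limit $x_0=\lim_{t\to0}tx$ lies in $D$, and hence outside $Z$. Lemma 1 gives
$$ma+k\le(m+1)\,w(x_0)\le(m+1)(a-1).$$
So $k\le a-1-m\le a-2$, a contradiction. Hence $s$ has no poles, and it extends.

For (a), use (1) to pull back a section of $L|_Z$ to a section of $L|_U$. The pullback has weight $a$, so it extends.

For (b), we have $U\cong T_zV$ equivariantly. By (1), $L|_U$ has a nowhere vanishing section $e$ of weight $a$. For every linear form $\ell$ on $T_zV$ of weight $-1$, the section $\ell e$ has weight $a-1$, so it extends. ∎

## 3. Sources in a contact manifold

From now on, $X$ is a contact Fano manifold with $\operatorname{Pic}X=\mathbb ZL$, and $G$ is reductive of rank $r\ge1$. The observations in this section go back to [BWW].

Let $\lambda$ be a nontrivial one-parameter subgroup of $H$. Write $Z_\lambda$ for its source and $a_\lambda$ for its weight on $L|_{Z_\lambda}$. The variety $Z_\lambda$ is projective and $H$-stable, so it contains an $H$-fixed point. By Lemma 1(ii),
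$$a_\lambda=\max_{\Delta}\langle\,\cdot\,,\lambda\rangle,\qquad Z_\lambda\cap X^H=\{x\in X^H:\langle\mu(x),\lambda\rangle=a_\lambda\}.\tag{2}$$

At $z\in Z_\lambda$, the pairing $\Lambda^2F_z\to L_z$ is equivariant and nondegenerate. So the weights of $\lambda$ on $T_zX$ have the form
$$a_\lambda;\qquad b_1,\ a_\lambda-b_1;\qquad\dots;\qquad b_n,\ a_\lambda-b_n.\tag{3}$$
They are nonnegative and not all zero. Hence $a_\lambda$ is positive, and each pair contains at most one zero:
$$a_\lambda>0,\qquad\dim Z_\lambda\le n.\tag{4}$$

**Lemma 3.** *Let $Y$ be an extremal component.*

(i) *$Y=Z_\lambda$ for some nontrivial $\lambda$, and $Y$ is the only component of $X^H$ with character $\mu(Y)$.*

(ii) *$h^0(Y,L)\le1$. If equality holds, then $\mu(Y)$ is a root of $G$.*

*Proof.* Fix $y\in Y$. Since $\mu(Y)$ is a vertex, we can choose $\lambda$ that attains its maximum on $\Delta$ at $\mu(Y)$ and vanishes on no nonzero $H$-weight of $T_yX$. Then $Y\subset Z_\lambda$ by (2). These two connected manifolds have the same tangent space at $y$, so they are equal. The uniqueness also follows from (2).

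By (4), $\mu(Y)\ne0$. The torus $H$ acts on $H^0(Y,L)$ by the character $\mu(Y)$. By (F1) and Lemma 2(a), this space is a quotient of the $\mu(Y)$-weight space of $\mathfrak g$. The nonzero weights of a reductive Lie algebra are its roots, and each has multiplicity one. ∎

## 4. Proof of Proposition A

**Step 1: the source of a coroot is a point.** All extremal components are points, so by Lemma 3 every vertex of $\Delta$ is a root.

Conversely, let $\beta$ be a root. View a root vector as a section of $L$, and apply Lemma 1(i) at a general point. This gives $\langle\beta,\lambda\rangle\le a_\lambda$ for every $\lambda$, so $\beta\in\Delta$ by (2). Thus $G$ has roots, and $\Delta$ is their convex hull.

Choose a long root $\alpha$ of a simple ideal $\mathfrak s\subset\mathfrak g$, and put $\lambda=\alpha^\vee$. By (F3), the maximum of $\lambda$ on $\Delta$ is $a_\lambda=2$, and it is attained only at the vertex $\alpha$. By (2), Lemma 3(i) and the hypothesis, $Z_\lambda$ contains exactly one $H$-fixed point $z$.

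It follows that $Z_\lambda=\{z\}$. Indeed, a general one-parameter subgroup of $H$ has the same fixed points as $H$. If $Z_\lambda$ had positive dimension, such a subgroup would act nontrivially on it, with distinct source and sink.

**Step 2: vector fields.** The weights (3) at $z$ are now positive integers, and each pair has sum $2$. So $\dim(T_zX)_1=2n$. By Lemma 2(b) and (F1),
$$\dim\mathfrak g_1\ge2n.$$

**Step 3: homogeneity.** The evaluation map $\mathfrak g\to T_zX$ is $\lambda$-equivariant, and its target has positive weights. It therefore kills $\mathfrak g_{\le0}$, so $P$ fixes $z$.

Identify $\mathfrak g^*$ with $\mathfrak g$ by a nondegenerate invariant form. The linear system $|L|$ then defines a $G$-equivariant rational map $\varphi:X\dashrightarrow\mathbb P(\mathfrak g)$. The evaluation map $\mathfrak g\to L_z$ is nonzero by Lemma 2(a), and it kills $\mathfrak g_k$ for $k\ne2$. So $\varphi$ is defined at $z$, and $\varphi(z)=[\mathfrak g_{-2}]$.

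The stabilizer of $z$ is therefore exactly $P$, and $\varphi$ maps the orbit $Gz$ isomorphically onto $X_{\mathfrak s}$. This orbit is projective, of dimension $\dim\mathfrak g_1+1\ge2n+1$. Hence $Gz=X$ and $(X,L)\cong(X_{\mathfrak s},\mathcal O(1))$. Finally, the image of the map given by a complete linear system spans its target, so $\mathfrak g=\mathfrak s$. ∎

## 5. Proof of Proposition B

By Lemma 3, it suffices to find two independent sections of $L$ on any extremal component of positive dimension. We use three known facts, which we prove.

**Lemma 4.** *A source $Z=Z_\lambda$ of positive dimension is rationally connected, and $\operatorname{Pic}Z=\mathbb Z\,L|_Z$.*

*Proof.* The Fano manifold $X$ is rationally connected [Ko, V.2], and its open subset $U$ maps onto $Z$. The restriction $\operatorname{Pic}X\to\operatorname{Pic}U\cong\operatorname{Pic}Z$ is surjective. ∎

The next lemma also follows from Wahl's theorem [Wa].

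**Lemma 5.** *Let $\mathbb C^*$ act nontrivially on a connected projective manifold $W$. If the source $Y$ is an ample divisor, then $Y$ is a projective space.*

*Proof.* The cell $p:U\to Y$ is a line bundle, on whose fibres $\mathbb C^*$ acts with some weight $c>0$. So all points of $U\setminus Y$ have stabilizer of order $c$, and the fibres of $U\setminus Y\to Y$ are the orbits.

Every complete curve meets $Y$. Hence the sink is a point $z$, with cell $U'\cong T_zW$. The closure of the orbit of any $x\in U'\setminus\{z\}$ also meets $Y$, and can do so only at $\lim_{t\to0}tx$. Therefore $U'\setminus\{z\}\subset U\setminus Y$.

Comparing stabilizers shows that all weights of $T_zW$ equal $-c$. So $p$ induces an injective morphism $\mathbb P(T_zW)\to Y$. Both are connected projective manifolds of the same dimension, so this is an isomorphism. ∎

For the third fact, compare [RW, Lemma 6.3] and [HS]. Its proof uses Kodaira vanishing, Serre duality, Riemann–Roch and the following two results.

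- A rationally connected projective manifold has a rational curve on which its tangent bundle is ample and which avoids any given closed subset of codimension at least two [Ko, II.3.7, IV.3.7].
- Bogomolov's inequality [HL, Theorem 7.3.1]: on a projective manifold of dimension $d\ge2$ with an ample bundle $L$, a slope-semistable torsion-free sheaf $E$ of rank $k$ satisfies $\big(2k\,c_2(E)-(k-1)c_1(E)^2\big)L^{d-2}\ge0$.

**Lemma 6.** *Let $Y$ be a rationally connected projective manifold of dimension $1\le d\le5$, with $\operatorname{Pic}Y=\mathbb ZL$ and $L$ ample. Then $h^0(Y,L)\ge2$.*

*Proof.* A nonzero torsion-free quotient of $T_Y$ is locally free outside codimension two. It therefore has positive degree on a curve as above, so its first Chern class is a positive multiple of $L$. In particular, $-K_Y=iL$ with $i\ge1$.

For $d\ge2$, we claim that $\gamma:=c_2(Y)L^{d-2}\ge0$; the argument is Miyaoka's [Mi]. Let $E_j$ be the Harder–Narasimhan factors of $T_Y$. The factor of least slope is a quotient of $T_Y$, so every $c_1(E_j)$ is a positive multiple of $L$. Bogomolov's inequality gives $c_2(E_j)L^{d-2}\ge0$. The claim follows from
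$$c_2(Y)=\sum_jc_2(E_j)+\sum_{j<k}c_1(E_j)c_1(E_k).$$

Let $\chi(t)=\chi(Y,L^t)$ be the Hilbert polynomial. Kodaira vanishing and Serre duality give
$$\chi(1)=h^0(Y,L),\quad\chi(0)=1,\quad\chi(-j)=0\ \ (0<j<i),\quad\chi(-i-t)=(-1)^d\chi(t).$$
Hence
$$\chi(t)=\Big(1+\frac{2t}{i}\Big)^{\varepsilon}R(t^2+it)\prod_{j=1}^{i-1}\Big(1+\frac tj\Big),$$
where $\varepsilon\in\{0,1\}$ and $R$ is a polynomial with $R(0)=1$ and positive leading coefficient.

If $\deg R\le1$, then $\chi$ is nonconstant with nonnegative coefficients, so $\chi(1)>1$.

Otherwise $d\le5$ forces $R(u)=1+bu+cu^2$ and $(d,i)\in\{(4,1),(5,1),(5,2)\}$. Put $\delta=L^d>0$. By Riemann–Roch, the coefficients of $t^d$ and $t^{d-2}$ in $\chi$ are
$$\frac{\delta}{d!}\qquad\text{and}\qquad\frac{i^2\delta+\gamma}{12\,(d-2)!}.$$
Comparing coefficients gives:

| $(d,i)$ | coefficient of $t^d$ | coefficient of $t^{d-2}$ | $\chi(1)$ |
|---|---|---|---|
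| $(4,1)$ | $c=\delta/24$ | $b+c=(\delta+\gamma)/24$ | $1+2b+4c=1+(2\delta+\gamma)/12$ |
| $(5,1)$ | $2c=\delta/120$ | $2b+4c=(\delta+\gamma)/72$ | $3(1+2b+4c)=3+(\delta+\gamma)/24$ |
| $(5,2)$ | $c=\delta/120$ | $b+8c=(4\delta+\gamma)/72$ | $2(1+3b+9c)=2+(\delta+\gamma)/12$ |

In each case $\chi(1)>1$. ∎

*Proof of Proposition B.* Suppose that an extremal component $Y=Z_\lambda$ has dimension $d\ge1$, and fix $y\in Y$. The nonzero $H$-weights of $T_yX$ are positive on $\lambda$. They span the real character space, because a one-parameter subgroup acting trivially on $T_yX$ acts trivially on $X$. So they generate a pointed rational cone $C$ of dimension $r$.

For a proper face $\tau$ of $C$, let $m(\tau)$ be the number of these weights lying in $\tau$, counted with multiplicity. Choose a one-parameter subgroup that is nonnegative on $C$ and vanishes there exactly on $\tau$. By (F2), its source $Z_\tau$ contains $Y$, and
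$$\dim Z_\tau=d+m(\tau).$$

Now fix a facet $\tau$ of $C$. It has at least $r-1$ extremal rays. There are two cases.

*Some extremal ray $\rho$ of $\tau$ has $m(\rho)=1$.* Then $Y$ is a divisor in $Z_\rho$, and it is ample by Lemma 4. It is also the source of $\lambda$ acting on $Z_\rho$. By Lemma 5, $Y\cong\mathbb P^d$, so $h^0(Y,L)\ge2$.

*Every extremal ray $\rho$ of $\tau$ has $m(\rho)\ge2$.* Then (4) gives
$$d\le n-m(\tau)\le n-2(r-1)\le5.$$
By Lemmas 4 and 6, again $h^0(Y,L)\ge2$.

Both cases contradict Lemma 3(ii). ∎

## 6. Proof of the Theorem

By Propositions B and A, $\mathfrak g$ is simple and $(X,L)\cong(X_{\mathfrak g},\mathcal O(1))$. It remains to discard the types that violate the hypotheses.

- In type $A_r$ with $r\ge2$, the adjoint variety has Picard number two.
- In type $C_r$, including $A_1$ and $B_2$, the pair is $(\mathbb P^{2r-1},\mathcal O(2))$, so $L$ does not generate the Picard group.
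- In type $E_8$ we have $n=28$ and $r=8<(n-3)/2$.

The remaining types are those in the statement. ∎

**Remark.** The abstract of [ORSW] states the result for the full automorphism group, with no hypothesis on $\operatorname{Pic}X$. That form follows by the same two classical reductions as in [ORSW]. If $\operatorname{Pic}X\ne\mathbb ZL$, then $X$ is $\mathbb P^{2n+1}$ or $\mathbb P(T^*\mathbb P^{n+1})$ [KPSW], and both are adjoint varieties. If $\operatorname{Pic}X=\mathbb ZL$, then the contact structure is unique [Ke, Corollary 4.5], so $G=\operatorname{Aut}(X)^\circ$ and the Theorem applies.
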